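# Road planning with a slime mould model: on every map it builds only Gabriel links, and it reaches Glasgow through Newcastle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slime mould *Physarum polycephalum* joins food sources by a network of tubes. Adamatzky and Jones observed, for ten British urban areas, that its frequent links lie in the Gabriel graph and its most frequent links form the relative neighbourhood graph and minimum spanning tree. We ask what can be proved for all configurations. We take the standard flow model of the organism and let each tube generate traffic according to its conductance. For any $n$ cities the model converges to a unique weighted subgraph of the Gabriel graph. Links of weight above $2/3$ lie in the relative neighbourhood graph, and links of weight above $1-1/n$ lie in the minimum spanning tree. Both thresholds are sharp. The weighted length is at most three times that of the minimum spanning tree, and the worst detour factor is $\sqrt{n-1}$. We also prove the conjectured unconditional convergence of the two-norm model with fixed traffic, and show that no fixed traffic pattern guarantees a Gabriel network. We solve the British instance in closed form.

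## 1 Introduction

The plasmodium of *Physarum polycephalum* moves its cytoplasm through tubes that contract rhythmically [1]. Tubes carrying much flow thicken and the others wither. When food is placed at the positions of cities, the surviving tubes can be read as a road plan.

Adamatzky and Jones [2] did this for ten British urban areas. Links seen in more than 10 of 25 experiments belonged to the Gabriel graph $\mathbf{GG}$. Links seen in more than 12 formed the relative neighbourhood graph $\mathbf{RNG}$, which on that map is the minimum spanning tree $\mathbf{MST}$. The organism preferred Newcastle–Glasgow to the M6/M74. The connection with the hierarchy $\mathbf{MST}\subseteq\mathbf{RNG}\subseteq\mathbf{GG}$ was proposed in [3], and the motorway experiments were extended to fourteen regions in [4]. These results are observations on particular maps.

The flow model of Tero et al. [5,6] provably finds shortest paths [7] and solves linear programs [8,9]. For many terminals, the closest theory is the two-norm dynamics of Bonifaci et al. [10]. They prove convergence to an optimum when the fixed points are finitely many and have distinct Lyapunov values, and they conjecture that this assumption is unnecessary. Networks of least mean resistance are studied in [11]. To our knowledge, no flow model has been proved to produce the observed proximity graphs.

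Is there a local rule of tube growth that respects the hierarchy on every map, and how good are its roads? We show that one change to the two-norm dynamics suffices: traffic is generated by the tubes themselves. We obtain sharp thresholds for the hierarchy, with guarantees on cost, detours and damage. These are theorems about a model. We report no experiments or simulations.

The limit of our dynamics solves a convex program known in statistics [12–14]. Its optimality conditions, and the bound of 1 on weights, are in Pavez and Ortega [13]. The three-point case appears in [14], and path-based exclusion of edges in a related program appears in [15]. The Gabriel inclusion follows quickly from the optimality conditions. Our main contributions are the dynamics, the sharp weight bounds, the cost and detour bounds, and the results on fixed traffic.

Section 2 defines the model. Section 3 analyses its networks, first for Britain and then in general. Section 4 treats damage, and Section 5 discusses limitations. Each Finding is a theorem, stated at the end of the argument that proves it.

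## 2 Methods

Let $\mathbf U$ be a set of $n\ge3$ distinct points of $\mathbb R^d$, called cities. Every pair $e=ab$ is joined by a tube of length $\ell_e$ and conductivity $D_e$. The tube has *conductance* $C_e=D_e/\ell_e$ and *weight* $w_e=D_e\ell_e=C_e\ell_e^2$. Except where we use coordinates, the arguments hold for arbitrary positive lengths, such as lengths adjusted for terrain.

A pair $ab$ belongs to $\mathbf{GG}$ if $\ell_{ab}^2<\ell_{az}^2+\ell_{zb}^2$ for every other city $z$. For points in the plane this graph is planar [16]. The pair belongs to $\mathbf{RNG}$ if no $z$ has $\max(\ell_{az},\ell_{zb})<\ell_{ab}$ [17].

Let $\chi_{ab}$ be the vector with $+1$ at $a$, $-1$ at $b$ and zeros elsewhere. The Laplacian $L=\sum_eC_e\chi_e\chi_e^\top$ is regarded as an operator on vectors of zero sum. It is positive definite when the tubes of positive conductance connect $\mathbf U$. The effective resistance is $R_{ab}=\chi_{ab}^\top L^{-1}\chi_{ab}$, and a function $g$ on $\mathbf U$ has energy $\mathcal E(g)=\sum_{uv}C_{uv}(g(u)-g(v))^2$. We use three classical facts [18].

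- **(E1)** $(g(a)-g(b))^2\le R_{ab}\,\mathcal E(g)$ for all $g$, and $R_{ab}$ is the least such constant. Merging cities does not increase resistances.
- **(E2)** Choose a spanning tree with probability proportional to the product of its conductances. It contains $e$ with probability $C_eR_e$. Hence $C_eR_e\le1$ and $\sum_eC_eR_e=n-1$.
- **(E3)** $R_{ab}\le R_{az}+R_{zb}$. For distinct $a,b,z$ the inequality is strict if $C_{ab}>0$.

To see the strictness, send a unit current from $a$ to $z$ and ground $z$. All voltages are non-negative, and that of $a$ is positive. The voltage at $b$ equals $(R_{az}+R_{zb}-R_{ab})/2$. It is a weighted mean of its neighbours' voltages, so it is positive if $C_{ab}>0$.

Tubes adapt by the rule $\dot D_e=|Q_e|-D_e$. As in [10], $Q_e$ is the vector of fluxes of several commodities, each routed as an electrical flow, and $|\cdot|$ is the Euclidean norm.

We depart from [10] in the choice of commodities. Each tube $f$ contributes one, a current $\sqrt{C_f}$ between its two ends. Equivalently, the tubes create uncorrelated random demands with variances equal to their conductances, and $|Q_e|$ is the root mean square flux. In road terms, capacity induces traffic. Then

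$$|Q_e|^2=\sum_fC_e^2C_f(\chi_e^\top L^{-1}\chi_f)^2=C_e^2R_e,$$

and the model becomes

$$\dot w_e=w_e(\lambda_e-1),\qquad \lambda_e=\sqrt{R_e}/\ell_e. \tag{1}$$

All initial weights are positive.

## 3 Development of transport links

We first show that the network settles. By (E2), $-w_e\le\dot w_e\le\sqrt{w_e}-w_e$, so the solution exists and stays positive for all time. Put

$$F(w)=\sum_ew_e-\log\det L.$$

This function is strictly convex, because $w\mapsto L$ is linear and injective. It tends to infinity when $\sum_e w_e\to\infty$ or the network disconnects. It therefore has compact sublevel sets and a unique minimiser $w^*\ge0$. Since $\partial F/\partial w_e=1-\lambda_e^2$, the minimiser is the unique connected network satisfying

$$R_e\le\ell_e^2\ \text{ for every pair }e,\qquad R_e=\ell_e^2\ \text{ whenever }w_e>0. \tag{2}$$

By (E2), $w_e^*\le1$ and $\sum_e w_e^*=n-1$. Along (1) we have $\dot F=-\sum_e w_e(\lambda_e-1)^2(\lambda_e+1)\le0$.

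To exclude other limits we use a relative entropy, as is done for one commodity in [8,9]. With $0\log0=0$, let

$$V=\sum_e\Big(w_e-w_e^*+w_e^*\log\frac{w_e^*}{w_e}\Big)\ge0,\qquad\text{so that}\quad \dot V=\sum_e(w_e-w_e^*)(\lambda_e-1). \tag{3}$$

Let $L_*$ be the Laplacian of $w^*$. For $w_e^*>0$, the vectors $u_e=L_*^{-1/2}\chi_e/\ell_e$ have unit length by (2), and $\sum_e w_e^*u_eu_e^\top=I$. The matrix $A=L_*^{1/2}L^{-1}L_*^{1/2}$ satisfies $u_e^\top Au_e=\lambda_e^2$. Concavity of the logarithm, applied in an eigenbasis of $A$, gives $\log\lambda_e^2\ge u_e^\top(\log A)u_e$. Hence

$$\sum_e w_e^*(\lambda_e-1)\ge\tfrac12\sum_e w_e^*\log\lambda_e^2\ge\tfrac12(\log\det L_*-\log\det L).$$

Also, by (E2),

$$\sum_e w_e(\lambda_e-1)\le\tfrac12\sum_e w_e(\lambda_e^2-1)=\tfrac12\Big(n-1-\sum_e w_e\Big).$$

Together these give $\dot V\le-\frac12(F(w)-F(w^*))$. We integrate, using that $F$ does not increase and $V\ge0$. Compactness and uniqueness of the minimiser then give convergence.

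**Finding 1.** *From every positive initial state, (1) converges to the unique network satisfying (2), and $F(w(t))-F(w^*)\le2V(0)/t$. For the uniform start $w_e=2/n$, this is at most $2(n-1)\log(n/2)/t$ on every map.*

From now on $w$ and $R$ refer to the limit. The *Physarum graph* $\mathbf P$ consists of the links with $w_e>0$, and $\mathbf P_\theta$ of those with $w_e>\theta$. By (E2) and (2), $w_e$ is the frequency of $e$ in a random spanning tree. It plays the part of the experimental frequency in [2].

Conditions (2) also have a planning interpretation. A private straight tube of weight 1 between $a$ and $b$ has resistance $\ell_{ab}^2$. With total weight $n-1$, the network serves every pair at least that well. By (E2), no network of smaller total weight can do so. This is an instance of the Kiefer–Wolfowitz equivalence theorem [19].

Let us compute the British network. Three cities $a,b,z$ forming an acute triangle can be solved explicitly. Put

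$$r_a=\tfrac12(\ell_{ab}^2+\ell_{az}^2-\ell_{bz}^2),$$

define $r_b$ and $r_z$ symmetrically, and let $\sigma=r_ar_b+r_br_z+r_zr_a$. A star with these three resistances realises the squared distances. The star–triangle transformation gives $C_{ab}=r_z/\sigma$, so

$$w_{ab}=1-r_ar_b/\sigma. \tag{4}$$

Two triangles with a common side are combined by adding their weights and subtracting 1 on that side, provided the result is positive. Indeed, seen from that side each triangle is a single conductance $1/\ell^2$, so the subtraction leaves the resistances within the other triangle unchanged. Pieces that meet at a single city do not affect each other.

We represent the urban areas of [2] by the following approximate grid positions of their main cities, in kilometres: London $(530,180)$, Bristol $(359,173)$, Birmingham $(407,287)$, Nottingham $(457,340)$, Sheffield $(435,387)$, Manchester $(384,398)$, Liverpool $(335,390)$, Leeds $(430,434)$, Newcastle $(425,564)$ and Glasgow $(259,665)$.

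Let $T$ be the tree with links Lo–Bi, Br–Bi, Bi–No, No–Sh, Sh–Ma, Ma–Li, Sh–Le, Le–Ne and Ne–Gl. The table gives $\ell_{ab}^2$ above the diagonal. Below the diagonal it gives the sum of $\ell^2$ along the path in $T$.

| | Lo | Br | Bi | No | Sh | Ma | Li | Le | Ne | Gl |
|---|---|---|---|---|---|---|---|---|---|---|
| Lo | – | 29290 | 26578 | 30929 | 51874 | 68840 | 82125 | 74516 | 158481 | 308666 |
| Br | **41878** | – | 15300 | 37493 | 51572 | 51250 | 47665 | 73162 | 157237 | 252064 |
| Bi | 26578 | 15300 | – | 5309 | 10784 | 12850 | 15793 | 22138 | 77053 | 164788 |
| No | **31887** | 20609 | 5309 | – | 2693 | 8693 | 17384 | 9565 | 51200 | 144829 |
| Sh | 34580 | 23302 | 8002 | 2693 | – | 2722 | 10009 | 2234 | 31429 | 108260 |
| Ma | 37302 | 26024 | 10724 | 5415 | 2722 | – | 2465 | 3412 | 29237 | 86914 |
| Li | 39767 | 28489 | 13189 | 7880 | 5187 | 2465 | – | 10961 | 38376 | 81401 |
| Le | 36814 | 25536 | 10236 | 4927 | 2234 | **4956** | 7421 | – | 16925 | 82602 |
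| Ne | 53739 | 42461 | 27161 | 21852 | 19159 | 21881 | 24346 | 16925 | – | 37757 |
| Gl | 91496 | 80218 | 64918 | 59609 | 56916 | 59638 | 62103 | 54682 | 37757 | – |

Every pair outside $T$ has a third city closer to both its ends, so $T=\mathbf{RNG}=\mathbf{MST}$. Only the three bold sums exceed their squared distances. Adding those three links to $T$ creates three acute triangles:

- (Lo, Br, Bi), with $r=(20284,9006,6294)$;
- (Lo, Bi, No), with $r=(26099,479,4830)$;
- (Sh, Ma, Le), with $r=(772,1950,1462)$.

Give the four bridges No–Sh, Ma–Li, Le–Ne and Ne–Gl weight 1. Formula (4) and the combination rule give the other weights, to three decimals:

| Bi–No | Br–Bi | Sh–Le | Sh–Ma | Lo–Bi | Lo–Br | Ma–Le | Lo–No |
|---|---|---|---|---|---|---|---|
| 0.984 | 0.846 | 0.794 | 0.726 | 0.563 | 0.502 | 0.480 | 0.105 |

On these twelve links $R=\ell^2$. For any other pair, (E3) bounds $R$ by the path sum in the table, which is below $\ell^2$. So (2) holds.

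The Manchester–Glasgow resistance is $3412+16925+37757=58094$. Suppose terrain changes the length $\ell$ of this pair alone. If $\ell^2\ge58094$, then (2) still holds. If $\ell^2<58094$, the link must appear, because the best network without it is the old one, which now violates (2).

**Finding 2.** *For these positions, $\mathbf P$ is $\mathbf{MST}$ together with Lo–Br, Ma–Le and Lo–No, and $\mathbf P_\theta=\mathbf{RNG}=\mathbf{MST}$ for $0.503\le\theta\le0.563$. Glasgow is joined only to Newcastle. The Manchester–Glasgow link appears if and only if its effective length falls below $\sqrt{58094}\approx241$ km, which is 18% less than the straight line.*

Thus the model recovers the tree and the Newcastle route found in [2]. How much of this is special to Britain? If $w_{ab}>0$, then (2) and (E3) give

$$\ell_{ab}^2=R_{ab}<R_{az}+R_{zb}\le\ell_{az}^2+\ell_{zb}^2$$

for every other city $z$. So $\mathbf P\subseteq\mathbf{GG}$ on every map. To climb the hierarchy we need to bound the weight of a link by the resistances around it.

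**Lemma.** *In any connected network, let $p=C_{ab}R_{ab}$. Let $\psi$ be the voltage with $\psi(a)=1$ and $\psi(b)=0$. For cities $u,v$, put $\delta=|\psi(u)-\psi(v)|$. Then*

$$(1-p)\Big(\frac{R_{uv}}{R_{ab}}-\delta\Big)\ge p\,\delta(1-\delta). \tag{5}$$

*If $R_{uv}\le R_{ab}$ and $\{u,v\}\ne\{a,b\}$, then $\delta<1$.*

*Proof.* Scale the conductances so that $R_{ab}=1$. The total current is then 1, and $C_{ab}=p$. Across almost every level $s\in(0,1)$ of $\psi$, the tubes other than $ab$ carry current $1-p$. For a Lipschitz function $h$ on $[0,1]$ and $s_1<s_2$, Cauchy–Schwarz gives

$$(h(s_2)-h(s_1))^2\le(s_2-s_1)\int_{s_1}^{s_2}h'^2 .$$

Summing over tubes,

$$\mathcal E(h\circ\psi)\le(1-p)\int_0^1h'^2+p\,(h(1)-h(0))^2.$$

Take $h'=\mathbf 1_J-p\delta$, where $J$ is the interval between $\psi(u)$ and $\psi(v)$. The right side equals

$$(1-p)(\delta-2p\delta^2+p^2\delta^2)+p\delta^2(1-p)^2=(1-p)\,\delta(1-p\delta).$$

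The values of $h\circ\psi$ at $u$ and $v$ differ by $\delta(1-p\delta)$. By (E1), $(1-p)R_{uv}\ge\delta(1-p\delta)$, which rearranges to (5).

Finally, $\delta=|\chi_{uv}^\top L^{-1}\chi_{ab}|\le\sqrt{R_{uv}}$ by Cauchy–Schwarz. The inequality is strict unless $\chi_{uv}$ is a multiple of $\chi_{ab}$. ∎

We apply the Lemma to a link $ab$ of $\mathbf P$, for which $p=w_{ab}$ and $R_{ab}=\ell_{ab}^2$.

Suppose $ab$ is a longest side of a cycle through $k$ cities. The other sides need not belong to $\mathbf P$. By (2), they all have resistance at most $R_{ab}$. One of them has $\delta\ge1/(k-1)$, and $\delta<1$ by the Lemma. Dividing (5) by $1-\delta$ gives $1-p\ge p\delta$, so $w_{ab}\le1-1/k$.

A link outside $\mathbf{RNG}$ is the longest side of a triangle. A link outside a minimum spanning tree is a longest side of its fundamental cycle. Their weights are therefore at most $2/3$ and $1-1/n$ respectively.

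For a single neighbouring city we can say more. Suppose $z$ lies in the closed lune of $ab$, that is, $\max(\ell_{az},\ell_{zb})\le\ell_{ab}$. Scale so that $\ell_{ab}=1$. Then $r_a,r_b>0$ and $r_a+r_b=1$, while $r_z>0$ because $ab\in\mathbf{GG}$.

The voltage drops across $az$ and $zb$ sum to 1. After exchanging $a$ and $b$ if necessary, the drop $\delta$ across $az$ satisfies $r_a\le\delta<1$. Put $x=\ell_{az}^2=r_a+r_z\le1$. By (2) and (5), $p<1$ and

$$\frac p{1-p}\le\frac1\delta\cdot\frac{x-\delta}{1-\delta}\le\frac1{r_a}\cdot\frac{x-r_a}{1-r_a}=\frac{r_z}{r_ar_b}.$$

The second inequality holds because both factors are positive and non-increasing on $[r_a,\delta]$. Since $\sigma=r_ar_b+r_z$, this says $w_{ab}\le1-r_ar_b/\sigma$. By (4), no addition of cities can raise the weight above its three-city value.

Now place $a$ and $b$ at $\mp1$ on an axis. Let $\xi$ be the coordinate of $z$ along the axis and $\eta$ its distance from it. Then $r_ar_b/\sigma=(1-\xi^2)/\eta^2$, so the bound reads $\xi^2+(1-w_{ab})\eta^2\ge1$.

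These bounds are attained. Formula (4) gives equality in the last one. The longest side of a nearly equilateral triangle lies outside $\mathbf{RNG}$ and has weight close to $2/3$. The Gabriel graph of a regular $k$-gon is its boundary, so by symmetry each side has weight $1-1/k$.

**Finding 3.** *For every set of $n$ cities and every minimum spanning tree,*

$$\mathbf P\subseteq\mathbf{GG},\qquad\mathbf P_{2/3}\subseteq\mathbf{RNG},\qquad\mathbf P_{1-1/n}\subseteq\mathbf{MST}.$$

*In particular, $\mathbf P$ is planar for cities in the plane. A longest side of a $k$-cycle has weight at most $1-1/k$. For each link of $\mathbf P_\theta$, no third city lies in both the closed lune and the region*

$$\xi^2+(1-\theta)\eta^2\le1.$$

*None of the thresholds can be lowered, and within the lune the region cannot be enlarged.*

At $\theta=0$ the region is the Gabriel disc, and at $\theta=2/3$ it covers the lune. Raising the threshold thus moves continuously from one proximity rule to the other. Elliptic neighbourhoods have been used before as a definition [20]; here they follow from the dynamics.

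The inclusions cannot in general be reversed. Take poles $(0,0,\pm1)$ and four cities $(\pm2,0,0)$, $(0,\pm2,0)$. Join each pole to each of the four with conductance $1/8$. These links have resistance 5, the poles have resistance 4, and the remaining pairs have resistance 8. So (2) holds, although the closest pair, the poles, is not linked.

Are these networks cheap? Membership of $\mathbf{RNG}$ gives no such guarantee. For two very short parallel rows of $n/2$ cities at unit distance, $\mathbf{RNG}$ contains all $n/2$ rungs, while $\mathbf{MST}$ has length close to 1.

Let $T$ be a minimum spanning tree, of length $|T|$. Root it, and let $d(u)$ be the sum of $\ell_f^2$ along the path from the root to $u$. Fix $r>0$. We use a randomly shifted grid of *levels* $\omega+r\mathbb Z$, with $\omega$ uniform on $[0,r)$. Let $S$ contain the root and every city $y$ for which $(d(\text{parent of }y),d(y)]$ contains a level. Then

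$$\mathbb E|S|-1=\sum_{f\in T}\min(1,\ell_f^2/r).$$

For a city $u$, let $g$ be the highest level not exceeding $d(u)$. Some $s\in S$ on the path from the root to $u$ has $d(s)\ge g$; if $g\le0$, take the root. By (2) and (E3), $R_{us}\le d(u)-g$. The right side is uniform on $[0,r)$, so it has mean $r/2$.

Merge $S$ into one node, and write $R^S$ for the new resistances. By (E1) and (E3), $R_e^S\le R_e$ and $\mathbb ER_e^S\le r$ for every pair $e$. Applying (E2) before and after the merger gives

$$\sum_eC_e(R_e-R_e^S)=|S|-1.$$

Taking expectations and using (2),

$$\sum_ew_e\max\Big(0,1-\frac r{\ell_e^2}\Big)\le\sum_{f\in T}\min\Big(1,\frac{\ell_f^2}r\Big).$$

Put $r=\rho^2$ and integrate over $\rho>0$. The result is $\frac23\sum_ew_e\ell_e\le2|T|$. In the other direction, $\sum_ew_e\ell_e\ge|T|$, since the sum is the expected length of a random spanning tree.

For detours, let $g(u)$ be the length of a shortest route in $\mathbf P$ from $a$ to $u$. Across a link $e$ it changes by at most $\ell_e$, so $\mathcal E(g)\le\sum_e w_e=n-1$. By (E1) and (2), $g(b)^2\le(n-1)\ell_{ab}^2$.

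This bound is attained in the plane. Put $m=n-1$ and choose $\alpha\in(0,\pi/m)$ with $\sin m\alpha=\sqrt m\sin\alpha$. Place the cities consecutively on a circle, with angular steps $2\alpha$ and unit chords. Cities $j$ steps apart have squared distance $\sin^2j\alpha/\sin^2\alpha$. The function $\sin^2x/x$ rises and then falls on $(0,\pi)$, and takes equal values at $\alpha$ and $m\alpha$. So the squared distance is at least $j$, with equality at $j=m$. The path with unit weights therefore satisfies (2), and its ends have detour factor $\sqrt m$.

**Finding 4.** *On every map,*

$$|\mathbf{MST}|\le\sum_ew_e\ell_e\le3\,|\mathbf{MST}|.$$

*Hence $\mathbf P_\theta$ has length at most $3|\mathbf{MST}|/\theta$ for $\theta>0$. Any two cities are joined in $\mathbf P$ by a route at most $\sqrt{n-1}$ times their distance, and this factor is sharp.*

For comparison, the worst detour factor is of order $\sqrt n$ for the whole Gabriel graph and of order $n$ for $\mathbf{RNG}$ [21].

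Could fixed traffic do the same? In the model of [10], each city $u$ has a constant supply vector $\beta_u$, with one coordinate per commodity. These vectors sum to zero and are not all zero. Let $B$ be the matrix with rows $\beta_u$. A flow $Q$ is feasible if $\sum_e\chi_eQ_e^\top=B$. Its cost is $K(Q)=\sum_e\ell_e|Q_e|$, and $K^*$ denotes the least cost.

In this part $w$ again varies with time, and the admissible tubes may form any connected graph. The electrical flow is $Q_e=C_ey_e$, where $y_e=B^\top L^{-1}\chi_e$. The dynamics is $\dot w_e=w_e(\lambda_e-1)$, now with $\lambda_e=|y_e|/\ell_e$. Put

$$Z=\operatorname{tr}(B^\top L^{-1}B)=\sum_ew_e\lambda_e^2,\qquad G=\tfrac12\Big(\sum_ew_e+Z\Big).$$

The function $G$ is the Lyapunov function of [10]. It does not increase, since $\partial G/\partial w_e=(1-\lambda_e^2)/2$. So the weights stay bounded, and with $\dot w_e\ge-w_e$ this gives a positive solution for all time. Since $\ell_e|Q_e|=w_e\lambda_e$,

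$$G=K(Q)+\tfrac12\sum_ew_e(\lambda_e-1)^2\ge K^*. \tag{6}$$

Take any least-cost flow $Q^*$, set $w_e^*=\ell_e|Q_e^*|$, and define $V$ by (3). Feasibility of $Q^*$ gives

$$\sum_ew_e^*\lambda_e=\sum_e|Q_e^*||y_e|\ge\sum_eQ_e^*\cdot y_e=Z.$$

Therefore

$$\dot V\le K(Q)-\sum_ew_e-Z+K^*\le K^*-G\le0,$$

and $G(t)-K^*\le V(0)/t$. By (6), $K(Q(t))\to K^*$ and $w_e-\ell_e|Q_e|\to0$.

Along some sequence of times tending to infinity, $Q(t)$ converges to a least-cost flow. Use that flow as $Q^*$. The corresponding $V$ does not increase and tends to zero along the sequence, so $w(t)\to w^*$. This limit minimises $G$, whose minimum is $K^*$ [10, Theorem 3].

It remains to place the cities badly. Choose $u$ with $\beta_u\ne0$. Since

$$\sum_{v\ne u}\beta_u\cdot(\beta_u+\beta_v)=(n-2)|\beta_u|^2>0,$$

there is a $v$ for which $q_1=\beta_u$ and $q_2=\beta_u+\beta_v$ have positive inner product. Thus $q=q_1/|q_1|+q_2/|q_2|$ has $|q|>\sqrt2$.

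Put $v$ at the origin and $u$ at $(\cos\gamma,\sin\gamma)$, where $\gamma>\pi/2$ and $2\sin(\gamma/2)<|q|$. Put the other cities at $(1,0),\dots,(n-2,0)$. Then $\mathbf{GG}$ is a path, and the only feasible flow on it carries $q_1$ and $q_2$ on its first two links. Diverting $\varepsilon q/|q|$ directly from $u$ to $(1,0)$ changes the cost by

$$\varepsilon\,(2\sin(\gamma/2)-|q|)+O(\varepsilon^2),$$

which is negative for small $\varepsilon>0$. So no least-cost flow is confined to $\mathbf{GG}$.

**Finding 5.** *With fixed supplies, the two-norm dynamics converges from every positive state to a single minimiser of $G$, and $G(t)-K^*\le V(0)/t$. For every non-zero supply pattern on $n\ge3$ cities, with all tubes admissible, there is a planar placement for which the limit contains a link outside $\mathbf{GG}$.*

The first statement proves the conjecture of [10] for the two-norm dynamics. They pose it for general response functions, which we do not treat. The second shows that no choice of fixed supplies gives Finding 3.

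## 4 Imitating disasters

We return to the limit of (1). Suppose links of total weight $\tau<1$ are destroyed. By (E1) and (2), a link $e$ accounts for at most a fraction $w_e$ of the energy of any function. The surviving network therefore keeps at least a fraction $1-\tau$ of every energy. It remains connected, and its resistances are at most $R_{ab}/(1-\tau)$. The detour argument of Finding 4 applies with this bound.

**Finding 6.** *After the loss of links of total weight $\tau<1$, and before any regrowth, every pair has resistance at most $\ell_{ab}^2/(1-\tau)$ and a route of length at most $\ell_{ab}\sqrt{(n-1)/(1-\tau)}$. Losing one link outside $\mathbf{RNG}$ at most triples any resistance.*

Contamination, as in the salt experiments of [2], can be modelled by deleting a city and its tubes. All other tubes are still positive at any finite time. By Finding 1, the network then converges to the Physarum graph of the surviving cities.

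For example, delete Leeds and attach Newcastle to Manchester in $T$. The path sums to Newcastle and Glasgow rise by 7356 from Manchester and Liverpool, and by 12800 from the five other cities. The only new sum exceeding its squared distance is Sh–Ne. The triangle (Ne, Ma, Sh) has $r=(28972,265,2457)$, and (4) gives weights $0.903$ for Ma–Ne, $0.105$ for Sh–Ne and $0.992$ for Sh–Ma. With the other weights unchanged, (2) holds. Two withering links are thus restored, and Glasgow is still reached through Newcastle.

## 5 Discussion

We have shown that one local growth rule places its links in the proximity hierarchy on every map, with sharp thresholds and bounded cost. The equality $\mathbf P_\theta=\mathbf{RNG}=\mathbf{MST}$ observed in [2] holds in the model for Britain. In general only the inclusions of Finding 3 survive.

The results also apply to the graph estimators of [12,13] when the edge costs are squared Euclidean distances. For instance, the unpenalised Laplacian estimate from two samples, with distinct points, always has a planar graph.

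We do not claim that the organism obeys (1), and the model differs from the experiments in several ways. It gives the M4 weight $0.50$, against a frequency of 20% in [2]. As the threshold rises it isolates London first, whereas the experiments isolate Bristol. It omits Birmingham–Manchester, so it does not contain the whole motorway graph. It also allows junctions only at cities.

We do not know the best constant in Finding 4. Allowing junctions between cities, and testing the elliptic bound against measured link frequencies, are natural next steps.
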